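\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\IS}{\textup{\textsc{Independent Set}}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\nocollapse}{\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\val}{\operatorname{val}}

\title{Tight Kernel Bounds for Independent Set in $K_t$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Ramsey's theorem, \IS{} in $K_t$-free graphs has a trivial kernel with $k^{t-1}$ vertices and $k^{2t-3}$ edges, where $k$ is the solution size.

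We show that both exponents are optimal, for every $t\ge3$.
A compression to $O(k^{2t-3-\varepsilon})$ bits implies $\collapse$.
A kernel with $O(k^{t-1-\varepsilon})$ vertices, whatever its output graph and parameter, implies that unsatisfiability of formulas of length $s$ has nondeterministic circuits of size $2^{s^{1-\Omega(1)}}$.
The second bound cannot be obtained by counting the bits of the output, and its proof uses graph containers.

The first bound extends to the graphs excluding as subgraphs the members of any finite family $\cF$ of non-forests.
There, the best size of a kernel is essentially the largest number of edges of a graph of the class with independence number at most $k$.
We also prove that the known $O(k^2)$-vertex kernel in $c$-closed graphs has the optimal exponent for every fixed $c\ge3$; the previous lower bound was $k^{4/3-\varepsilon}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

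In the \IS{} problem, one is given a graph $G$ and an integer $k$, and has to decide if $G$ has $k$ pairwise nonadjacent vertices.
Parameterized by $k$, the problem is W[1]-hard in general graphs.
It has a polynomial kernel as soon as some clique $K_t$ is excluded; see~\cite{BBCTW} for other excluded graphs.

This kernel does next to nothing.
By the Erd\H{o}s--Szekeres bound, a $K_t$-free graph with at least $k^{t-1}$ vertices has an independent set of size $k$.
The same holds if some vertex has degree at least $k^{t-2}$, as its neighborhood is $K_{t-1}$-free.
In both cases we answer positively.
Otherwise we return the input, which has fewer than $k^{t-1}$ vertices and $k^{2t-3}$ edges.
In triangle-free graphs, this gives $k^2$ vertices and $k^3$ edges.

Can one do better?
Ara\'ujo, Bougeret, Campos, and Sau~\cite{ABCS} took up this question for \emph{lop-kernels}, a restricted type of kernel for which lower bounds follow from hardness of approximation.
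Their framework does not cover all kernels, and an unrestricted kernel is free to re-encode its input.
This freedom matters: Tian, Pan, and Xiao~\cite{TPX} recently used it to halve the exponent of the $O(k^{t-1})$-vertex kernel for $K_t$-free edge deletion.
For unrestricted kernels of \IS{} in $K_t$-free graphs, we know of no earlier superlinear lower bound on the number of vertices, and of no superquadratic one on the number of bits.

We determine both exponents.
For the number of bits, the usual assumption $\nocollapse$ suffices.
For the number of vertices, we rely on the following exponential version of it.

\begin{hypothesis}[NSH]
There is no $\delta>0$ such that the unsatisfiable CNF formulas of length $s$ are recognized by nondeterministic circuits of size $2^{O(s^{1-\delta})}$.
\end{hypothesis}

NSH is the nonuniform, nondeterministic strengthening of the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}.
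It only forbids saving a fixed power of $s$ in the exponent, which the recently announced subexponential algorithms for \textsc{3-SAT} do not achieve; see~\cite{MIT}.

\begin{theorem}\label{thm:main}
For every integer $t\ge3$ and every $\varepsilon>0$, \IS{} in $K_t$-free graphs has
\begin{enumerate}
\item[(i)] no compression of size $O(k^{2t-3-\varepsilon})$, unless $\collapse$;
\item[(ii)] no kernel with $O(k^{t-1-\varepsilon})$ vertices, unless NSH fails.
\end{enumerate}
\end{theorem}

In (ii), the kernel may output any graph and any parameter.
If it has to output a $K_t$-free graph and a parameter $O(k)$, then the assumption $\nocollapse$ is enough.
Indeed, applying the degree test to its output leaves $O(k^{2t-3-\varepsilon})$ edges, and (i) applies.
In general, (ii) does not follow from (i).
For instance, a triangle-free graph on $k^{1.9}$ vertices can carry $\Omega(k^{3.8})$ bits, more than the whole trivial kernel.

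The proof uses an extremal Ramsey graph as a memory.
By a theorem of Brada\v{c}~\cite{Bradac} (see Theorem~\ref{thm:ramsey}), there is a $K_t$-free graph with independence number below $k$ and $k^{2t-3-o(1)}$ edges.
A constant fraction of these edges each store one bit, by being kept or deleted.
To address the memory, we repeatedly pull a maximum independent set out of the graph.
Every remaining independent set expands into each extracted set.
Thus an optimum solution only takes those memory vertices whose neighbors in the extracted sets are switched off.
A circuit controls the switches, and Dinur's assignment tester~\cite{Dinur} (see Theorem~\ref{thm:tester}) ensures that cheating on the circuit never pays.

A short compression maps two memories to the same string.
Such a collision certifies that some address is not the one computed by the circuit, and these certificates add up to a refutation of any unsatisfiable formula.
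This step follows the collision argument of Fomin and Golovach~\cite{FG}, in the table-lookup form given to it in~\cite{TPX}.
Ramsey graphs were used earlier, in a different way, in a kernel lower bound of Kratsch~\cite{Kratsch}.

For (ii), the circuit reads almost $k$ memory cells at once.
The container method turns the output of the kernel into a disjunction of $2^{k^{1-\Omega(1)}}$ \emph{sparse} instances, each much smaller than the memory.
We show that all of them can be made to collide simultaneously.

\medskip

The proof of (i) treats the Ramsey graph as a black box, so it also applies when the Ramsey numbers are unknown.
For a family $\cF$ of graphs, a graph is \emph{$\cF$-subgraph-free} if none of its subgraphs is isomorphic to a member of $\cF$.
We set
\[
m_\cF(k):=\max\bigl\{|E(X)| : X\text{ is $\cF$-subgraph-free and }\alpha(X)\le k\bigr\}.
\]
An instance with more than $m_\cF(k)$ edges, or with $k$ isolated vertices, is positive.
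Hence, given the single number $m_\cF(k)$ as advice, there is a kernel with $O(m_\cF(k)\log k)$ bits.
Without advice, any efficiently computable upper bound on $m_\cF$ can be used instead.

\begin{theorem}\label{thm:general}
Let $\cF$ be a nonempty finite family of graphs, none of which is a forest, and let $\varepsilon>0$.
Unless $\collapse$, \IS{} in $\cF$-subgraph-free graphs has no compression of size $O(m_\cF(k)^{1-\varepsilon})$, even with polynomial advice.
\end{theorem}

Let us give two consequences.
For $\cF=\{K_{a,b}\}$ with $2\le a\le b$, the theorems of Tur\'an and K\H{o}v\'ari--S\'os--Tur\'an give $m_\cF(k)=O(k^{2a-1})$.
The probabilistic lower bound on Ramsey numbers~\cite{Krivelevich} gives
\[
m_\cF(k)\ge k^{\frac{2(ab-1)}{a+b-2}-1-o(1)}.
\]
Thus the optimal exponent of the kernel size tends to $2a-1$ as $b$ grows.

For $\cF=\{C_4\}$, Erd\H{o}s conjectured that the Ramsey number $R(C_4,K_k)$ is $O(k^{2-c})$ for some $c>0$; see~\cite{CG}.
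His conjecture yields a kernel of size $k^{3-\Omega(1)}$.
Conversely, by Theorem~\ref{thm:general} and Tur\'an's theorem, any such kernel implies the conjectured bound for infinitely many $k$, unless $\collapse$.

Our last result is on \emph{$c$-closed} graphs, those in which any two nonadjacent vertices have fewer than $c$ common neighbors.
Koana, Komusiewicz, and Sommer gave a kernel with $ck^2$ vertices and size $O(c^2k^3)$~\cite{KKS20}.
For constant $c$, they ruled out $O(k^{4/3-\varepsilon})$ vertices and size $O(k^{2-\varepsilon})$~\cite{KKS21}.
We close both gaps.

\begin{theorem}\label{thm:closed}
Let $c\ge3$ and $\varepsilon>0$.
Unless $\collapse$, \IS{} in $c$-closed graphs has no compression of size $O(k^{3-\varepsilon})$, and no kernel that outputs $c$-closed graphs with $O(k^{2-\varepsilon})$ vertices.
\end{theorem}

Two questions on the assumptions remain.
We do not know if $\nocollapse$ is enough for Theorem~\ref{thm:main}(ii) in full generality.
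We also do not know if $\mathrm{NP}\ne\mathrm{coNP}$ is enough for (i), as it is for the bounds of~\cite{FG,TPX}, since our Ramsey graphs come as advice.

\section{Preliminaries}\label{sec:prelim}

For a graph $G$, we write $\alpha(G)$ for its independence number and $\Delta(G)$ for its maximum degree.
For $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$, and $N_G(S)$ for the set of vertices with a neighbor in $S$.
Circuits are Boolean with fan-in two, and the size $|\Phi|$ of a circuit $\Phi$ counts its inputs and gates.
The notations $\tO$ and $\tOm$ hide factors polylogarithmic in $k$, or in the size of the circuit at hand.

A \emph{compression of size $\lambda$} is a polynomial-time algorithm that maps each instance $(G,k)$ to a string of at most $\lambda(k)$ bits, and never maps a positive and a negative instance to the same string.
A \emph{kernel with $\lambda(k)$ vertices} is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$ with $|V(G')|\le\lambda(k)$.
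We may assume that $k'\le|V(G')|+1$.

We need the following bound on the Ramsey numbers $R(t,k)$.

\begin{theorem}[{\cite[Theorem~1.1]{Bradac}}]\label{thm:ramsey}
For every $t\ge3$ there is $c_t>0$ such that $R(t,k)\ge c_tk^{t-1}/(\log k)^{2t-4}$ for all $k\ge2$.
\end{theorem}

By Tur\'an's theorem, an $N$-vertex graph $X$ with $\alpha(X)\le k$ satisfies
\begin{equation}\label{eq:turan}
|E(X)|\ge\frac N2\Bigl(\frac Nk-1\Bigr).
\end{equation}
Together with the bound $R(t,k)\le k^{t-1}$, this gives the graphs we start from.

\begin{corollary}\label{cor:ramsey}
For fixed $t\ge3$ and all large $k$, there is a $K_t$-free graph $X_k$ with $\alpha(X_k)<k$, $|V(X_k)|<k^{t-1}$, $\Delta(X_k)<k^{t-2}$, and $|E(X_k)|=\tOm(k^{2t-3})$.
\end{corollary}

Next is Dinur's assignment tester of quasilinear size.
A small gap in the analysis of her amplification step was filled by Goldreich and Meir~\cite{GM}.

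\begin{theorem}[{\cite[Definition~2.8 and Corollary~9.3]{Dinur}}]\label{thm:tester}
There are a finite alphabet $\Sigma$, a constant $\gamma\in(0,1)$, and a polynomial-time algorithm that maps a circuit $\Phi$ with $n$ inputs to a list of $\tO(|\Phi|)$ constraints, each on two variables.
The variables are the Boolean inputs of $\Phi$ and auxiliary variables over $\Sigma$.
Moreover:
\begin{itemize}
\item every satisfying assignment of $\Phi$ extends to an assignment satisfying all the constraints;
\item if the restriction of an assignment to the inputs has Hamming distance at least $j$ from every satisfying assignment of $\Phi$, where $j\le n$, then it violates at least a $\gamma j/n$ fraction of the constraints.
\end{itemize}
\end{theorem}

We also use a basic form of the container method, which goes back to Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:containers}
Given a graph $G$ with at most $n$ vertices and an integer $\varphi\ge1$, one can list in time $(n+1)^{\varphi+O(1)}$ at most $(n+1)^\varphi$ induced subgraphs of $G$, each of maximum degree at most $n/\varphi$, such that every independent set of $G$ lies in one of them.
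\end{lemma}

\begin{proof}
For every $F\subseteq V(G)$ with $|F|\le\varphi$, set $V_F:=V(G)\setminus N_G(F)$.
List the subgraph induced by those vertices of $V_F$ that have at most $n/\varphi$ neighbors in $V_F$.

Let $J$ be an independent set.
Start with $F=\varnothing$, and while some vertex of $J$ has more than $n/\varphi$ neighbors in $V_F$, add it to $F$.
Each step removes more than $n/\varphi$ vertices from $V_F$, so there are at most $\varphi$ steps.
As $F\subseteq J$, we always have $J\subseteq V_F$.
Hence $J$ lies in the subgraph listed for the final set $F$.
\end{proof}

Finally, we explain how refutations will be obtained.
A \emph{probe of width $\kappa$} is a pair $(C,f)$ of circuits on the same inputs, where $C$ has one output and $f$ has $\kappa$ outputs.
Its size is $|C|+|f|$.
An \emph{eliminator} is a nondeterministic algorithm that receives a probe, and on each computation path either aborts or outputs a string of $\{0,1\}^\kappa$, such that
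\begin{enumerate}
\item[(E1)] at least one path outputs a string, and
\item[(E2)] if $C$ has exactly one satisfying assignment $x^*$, then no path outputs $f(x^*)$.
\end{enumerate}
The next lemma is a version, for arbitrary width, of the pruning arguments in~\cite{FG,TPX}.
The idea of excluding a single value also underlies the work on membership comparable sets~\cite{Sivakumar}.

\begin{lemma}\label{lem:refute}
There is a constant $c_0$ with the following property.
Suppose that an algorithm, given advice depending only on $s$, is for all large $s$ an eliminator for the probes of width $\kappa(s)\le s$ and size at most $s\log^{c_0}s$.
Let $T(s)\ge s$ bound its running time and advice length.
Then the unsatisfiable circuits of size $s$ are recognized by nondeterministic circuits of size $(2^{\kappa(s)}T(s))^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\mathcal H_{a,b}$ be the family of maps $x\mapsto Mx+y$ from $\mathbb F_2^a$ to $\mathbb F_2^b$, where $M$ is a Toeplitz matrix.
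This family is pairwise independent.
By fast polynomial multiplication~\cite{CK}, its members have efficiently constructible circuits of size $\tO(a+b)$.

Let $C_0$ be a satisfiable circuit of size $s$ with $n$ inputs.
Pick $b\le n+2$ and $h\in\mathcal H_{n,b}$ at random.
By the lemma of Valiant and Vazirani~\cite{VV}, the circuit $C_0(x)\wedge(h(x)=0)$ has exactly one satisfying assignment with probability $\Omega(1/n)$.
There are $2^{O(s\log s)}$ circuits of size $s$.
So some list of $s^{O(1)}$ maps $h$, which we add to the advice, contains a successful one for every satisfiable $C_0$.
It is now enough to give a nondeterministic procedure that, on a circuit $C$ of size $\tO(s)$ with $n\le s$ inputs, accepts if $C$ is unsatisfiable and rejects if $C$ has exactly one satisfying assignment.
We accept $C_0$ when this procedure accepts for every map in the list.

The procedure maintains a set $\Lambda$ of strings, initially holding just the empty string.
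For $j=1,\dots,n$, it replaces every string of $\Lambda$ by its two extensions of length $j$.
Then, as long as $|\Lambda|>4^\kappa$, it does the following.
\begin{enumerate}
\item Guess $h\in\mathcal H_{j,\kappa}$, and check that $h(\Lambda)=\{0,1\}^\kappa$.
\item Run the eliminator on $C$ and $f(x):=h(x_1\dots x_j)$, and let $z$ be its output.
\item Remove from $\Lambda$ the strings that $h$ maps to $z$.
\end{enumerate}
It rejects if a check fails or the eliminator aborts.
At the end, it accepts if no string of $\Lambda$ satisfies $C$.
All the probes have size $\tO(s)$, which determines $c_0$.

A suitable $h$ always exists.
Indeed, by Chebyshev's inequality, a random $h$ misses a fixed value with probability at most $2^\kappa/|\Lambda|<2^{-\kappa}$.
Each iteration removes a string, so there are at most $n4^\kappa$ iterations in total.
By (E1), an unsatisfiable $C$ is accepted on some path.
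If $x^*$ is the only satisfying assignment of $C$, then by (E2) no prefix of $x^*$ is ever removed, and all paths reject.
\end{proof}

\section{Construction of the $K_t$-free graphs}\label{sec:construction}

The construction has three steps.
We turn a Ramsey graph into a \emph{host} $H$, we write a set $A$ of edges into $H$ to get a graph $Y_A$, and we attach a circuit to $Y_A$ to get the final graph $G_A$.

\paragraph*{The host.}
For an integer $d\ge2$, let $q$ be the least prime with $q\ge3d^2$, and set $\ell:=q^2=O(d^4)$.
A \emph{$d$-host} is a graph $H$ with a partition of $V(H)$ into two \emph{sides} $U_1,U_2$ and $\ell$ \emph{layers} $B_i$, such that
\begin{enumerate}
\item[(H1)] $U:=U_1\cup U_2$ has at most $2^d$ vertices, and $B:=\bigcup_iB_i$ is an independent set;
\item[(H2)] every independent set $T$ contained in one side has at least $|T|$ neighbors in every layer.
\end{enumerate}
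We denote by $Z$ the set of edges between $U_1$ and $U_2$.

\begin{lemma}\label{lem:host}
Let $X$ be a graph with at most $2^d$ vertices and $\alpha(X)\le k$.
There is a $d$-host $H$, obtained from a subgraph of $X$ by adding vertices of degree one, with
\[
|B|\le3\ell^2k,\qquad |Z|\ge|E(X)|/6,\qquad \Delta(H)\le\Delta(X)+\ell.
\]
\end{lemma}

\begin{proof}
For $j=1,\dots,3\ell$, let $J_j$ be a maximum independent set of $X-(J_1\cup\dots\cup J_{j-1})$, possibly empty.
Split these sets into three groups of $\ell$ sets.
An edge touches at most two groups, so some group $J'_1,\dots,J'_\ell$ is touched by at most two thirds of the edges.
Let $P$ be the union of the other $2\ell$ sets, and let $U:=V(X)\setminus\bigcup_iJ'_i$.

Delete the edges inside $\bigcup_iJ'_i$.
For every $u\in P$ and every $i$, add a vertex $b_{u,i}$ adjacent to $u$ only.
Set $B_i:=J'_i\cup\{b_{u,i}:u\in P\}$, and let $(U_1,U_2)$ be a maximum cut of $X[U]$.
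Then (H1) and the three inequalities hold.

For (H2), let $T\subseteq U$ be independent, and set $T':=T\setminus P$.
As $T'$ avoids all the sets $J_j$, the set $(J'_i\setminus N_X(T'))\cup T'$ is independent in the graph in which $J'_i$ was maximum.
Hence $T'$ has at least $|T'|$ neighbors in $J'_i$.
The vertices $b_{u,i}$ with $u\in T\cap P$ are $|T\cap P|$ further neighbors of $T$ in $B_i$.
\end{proof}

\paragraph*{The memory.}
Fix a $d$-host $H$, and index its layers by $\mathbb F_q\times\mathbb F_q$.
For $y\in\{0,1\}^d$, let $p_y\in\mathbb F_q[x]$ be the polynomial of degree less than $d$ with coefficient vector $y$, and set $I(y):=\{(a,p_y(a)):a\in\mathbb F_q\}$.
This is the set system of Kautz and Singleton~\cite{KS}.
We identify the vertices of $U$ with distinct strings of $\{0,1\}^d$.
Then
\begin{equation}\label{eq:design}
|I(u)|=q\ge2d^2+3\qquad\text{and}\qquad|I(u)\cap I(v)|<d\qquad\text{for all distinct }u,v\in U.
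\end{equation}
For $A\subseteq Z$, the graph $Y_A$ is obtained from $H$ by deleting the edges of $Z\setminus A$ and, for every $u\in U$ and $i\notin I(u)$, the edges between $u$ and $B_i$.
All the edges inside a side are kept.

\paragraph*{The circuit.}
Fix a constant $g\ge3$.
Let $\Phi$ be a circuit with $n$ inputs, among which there is one input $z_b$ for each $b\in B$.
Apply Theorem~\ref{thm:tester} to $\Phi$, and repeat the whole list until it has at least $n/\gamma$ entries.
We call these the \emph{tester constraints}.

We reduce degrees as in~\cite{PY}.
Every occurrence of a variable in a tester constraint is replaced by a fresh copy of that variable.
Each $z_b$ gets one more copy $z'_b$.
On the copies of each variable we put a bounded-degree expander multigraph, in which every set $W$ of at most half the copies has at least $2|W|$ outgoing edges.
Each edge of it becomes an \emph{equality constraint}.
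Let $M=\tO(|\Phi|)$ be the number of tester and equality constraints.
For every $b\in B$, we also add the \emph{unary constraint} $z'_b=1$.

We now attach to $Y_A$ the conflict graph of these constraints, as in~\cite{FGLSS}.
There is a new vertex for each constraint and each assignment of its variables that satisfies it.
We view every $b\in B$ as the partial assignment $z'_b=0$.
Two of these partial assignments are joined by a new edge if they disagree on some variable.
Every variable is in $O(1)$ constraints, so the number $m$ of new edges is $\tO(|\Phi|)$.

Finally, we subdivide every new edge $2g$ times, and call the result $G_A$.
We set
\[
\beta:=M+gm=\tO(|\Phi|).
\]
The number $\beta$ does not depend on $A$.
Both $\beta$ and $G_A$ are computable in polynomial time from $H$, $\Phi$, and $A$.

\begin{observation}\label{obs:free}
The graph $Y_A$ is an induced subgraph of $G_A$, and contains every subgraph of $G_A$ that has minimum degree at least two and at most $g$ vertices.
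\end{observation}

Indeed, if such a subgraph had a subdivision vertex, it would contain all $2g$ subdivision vertices of the same edge.
The other new vertices are only adjacent to subdivision vertices.

If $H$ comes from a graph $X$ through Lemma~\ref{lem:host}, such a subgraph also avoids the added vertices of degree one, and so lies in $X$.
In particular, if $X$ is $K_t$-free and $g=t$, then every $G_A$ is $K_t$-free.

\section{Completeness and soundness}\label{sec:correctness}

For $D\subseteq B$, we set $\val_A(D):=|D|+\alpha(Y_A-D)$.
Adding an element to $D$ increases $\val_A(D)$ by $0$ or $1$.
We first show that the circuit dictates which set $D$ is switched off.

\begin{lemma}\label{lem:wiring}
Suppose that $\Phi$ has exactly one satisfying assignment, and let $D$ be the set of those $b\in B$ for which it sets $z_b=1$.
Then $\alpha(G_A)=\beta+\val_A(D)$ for every $A\subseteq Z$.
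\end{lemma}

\begin{proof}
Let $G^\circ_A$ be the graph before the subdivisions.
Subdividing an edge twice increases the independence number by exactly one~\cite{Poljak}.
So we have to show that $\alpha(G^\circ_A)=M+\val_A(D)$.

For an assignment $\sigma$ of all the copies, let $D_\sigma:=\{b\in B:\sigma(z'_b)=1\}$.
The \emph{score} of $\sigma$ is $\val_A(D_\sigma)$ plus the number of tester and equality constraints that $\sigma$ satisfies.
Note that $\sigma$ satisfies exactly $|D_\sigma|$ unary constraints.
Thus the new vertices that agree with $\sigma$, together with a maximum independent set of $Y_A-D_\sigma$, form an independent set whose size is the score of $\sigma$.
Conversely, the partial assignments in an independent set of $G^\circ_A$ have a common extension $\sigma$.
The set avoids $D_\sigma$ and has at most one new vertex per constraint satisfied by $\sigma$.
Hence $\alpha(G^\circ_A)$ is the maximum score.

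Suppose that $j$ copies of some variable differ from the most frequent value among its copies.
Each other value is taken by at most half of the copies.
By expansion, at least $2j/2=j$ equality constraints of this variable are violated.
Resetting the $j$ copies to the most frequent value repairs them all, and costs at most $j$ in the rest of the score.
So the maximum is attained by some $\sigma$ that satisfies every equality constraint.

Such a $\sigma$ is an assignment of the original variables.
Say that it differs from the satisfying assignment of $\Phi$ on $j$ inputs.
Then it violates at least $(\gamma j/n)(n/\gamma)=j$ tester constraints, whereas $\val_A(D_\sigma)\le\val_A(D)+j$.
Its score is therefore at most $M+\val_A(D)$.
This value is attained, by the first item of Theorem~\ref{thm:tester}.
\end{proof}

We next see how a set $D$ reads the memory.
An index $i\in I(u)$ is \emph{clean} for $u\in U$ if $u$ has no neighbor in $B_i\cap D$ in the graph $H$.
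We say that $D$ \emph{selects} a set $S\subseteq U$ if
\begin{enumerate}
\item[(S1)] $S$ is independent in $Y_\varnothing$, and $N_{Y_\varnothing}(S)\cap B\subseteq D$;
\item[(S2)] every $u\in U\setminus S$ has at least three clean indices.
\end{enumerate}

\begin{lemma}\label{lem:select}
If $D$ selects $S$, then $\val_A(D)\ge|B|+|S|$ if and only if no edge of $A$ has both ends in $S$.
\end{lemma}

\begin{proof}
If no edge of $A$ lies inside $S$, then by (S1) the set $S\cup(B\setminus D)$ is independent in $Y_A-D$, and the inequality holds.

Conversely, let $J$ be a maximum independent set of $Y_A-D$, and set $T:=(J\cap U)\setminus S$.
Let every $u\in T$ pick three clean indices, and let $T_i$ be the set of vertices that picked $i$.
Thus $\sum_i|T_i|=3|T|$.
Both $T_i\cap U_1$ and $T_i\cap U_2$ are independent in $H$.
By (H2) applied to the larger one, $T_i$ has at least $|T_i|/2$ neighbors in $B_i$ in the graph $H$.
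These are also neighbors of $T_i$ in $Y_A$, since $i\in I(u)$ for all $u\in T_i$, so they are not in $J$.
They are not in $D$ either, as $i$ is clean.
Therefore $|J\cap B|\le|B|-|D|-\frac32|T|$, and
\[
\val_A(D)=|D|+|J\cap B|+|T|+|J\cap S|\le|B|+|J\cap S|-\tfrac12|T|.
\]
If the left-hand side is at least $|B|+|S|$, then $S\subseteq J$, so no edge of $A$ lies inside $S$.
\end{proof}

The two lemmas combine as follows.

\begin{corollary}\label{cor:read}
Let $\Phi$ and $D$ be as in Lemma~\ref{lem:wiring}, and suppose that $D$ selects $S$.
Then the instance $(G_A,\beta+|B|+|S|)$ is positive if and only if no edge of $A$ has both ends in $S$.
\end{corollary}

\section{Wrapping up}\label{sec:wrap}

Throughout, we assume without loss of generality that $\varepsilon<1$.

\subsection{The number of bits}

We state this step for an arbitrary class $\mathcal C$, as it is used again in Section~\ref{sec:general}.
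With the constant $g$ fixed, a host is \emph{admissible} if all the graphs $G_A$ built from it, for all $\Phi$ and $A$, belong to $\mathcal C$.

\begin{lemma}\label{lem:bits}
Suppose that \IS{} in $\mathcal C$ has a compression of size $\lambda$, possibly with polynomial advice, where $\lambda$ is nondecreasing.
Let $\eta>0$ be a constant.
Suppose that for every large $s$, there are $k\in[s,s^{O(1)}]$ and an admissible $d$-host with
\[
d=O(\log k),\qquad|B|=\tO(k),\qquad|Z|>\lambda(k^{1+\eta}).
\]
Then $\collapse$.
\end{lemma}

\begin{proof}
We give a polynomial-time eliminator for probes of width $2d$ and size $\tO(s)$, with the host as advice.
As $2^{2d}=s^{O(1)}$, Lemma~\ref{lem:refute} then puts circuit unsatisfiability in $\mathrm{NP}/\mathrm{poly}$, which is the claim.

For $y,y'\in\{0,1\}^d$, let $D(y,y')$ be the union of the layers $B_i$ with $i\in I(y)\cup I(y')$.
If $uv\in Z$, then $D(u,v)$ selects $\{u,v\}$.
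Indeed (S1) is immediate, and by~\eqref{eq:design} every other vertex of $U$ has at least $q-2d\ge3$ indices outside $I(u)\cup I(v)$.

Given a probe $(C,f)$, let $\Phi(x,z)$ check that $C(x)=1$ and that $z=(z_b)_{b\in B}$ is the indicator vector of $D(f(x))$.
This takes $|C|+|f|+d^{O(1)}+O(|B|)=\tO(k)$ gates.
Hence $\tau:=\beta+|B|+2$ is at most $k^{1+\eta}$ for large $s$.
The eliminator guesses distinct sets $A,A'\subseteq Z$, and checks that $(G_A,\tau)$ and $(G_{A'},\tau)$ are compressed to the same string.
It then outputs $(u,v)$ for some edge $uv$ that lies in exactly one of $A,A'$.

There are fewer than $2^{|Z|}$ strings of length less than $|Z|$, so (E1) holds.
For (E2), suppose that $x^*$ is the only satisfying assignment of $C$, and that $f(x^*)=(u,v)$.
By Corollary~\ref{cor:read}, exactly one of the two instances is positive.
They cannot then be compressed to the same string.
\end{proof}

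\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $g:=t$ and $k:=s$.
Apply Lemma~\ref{lem:host} to the graph $X_k$ of Corollary~\ref{cor:ramsey}, with $d:=\lceil(t-1)\log_2k\rceil$.
The resulting host is admissible for the class of $K_t$-free graphs, and has $|B|=\tO(k)$ and $|Z|=\tOm(k^{2t-3})$.
We conclude by Lemma~\ref{lem:bits}, with any $\eta>0$ such that $(1+\eta)(2t-3-\varepsilon)<2t-3$.
\end{proof}

\subsection{The number of vertices}

Let $k$ be large.
We start from the host of the previous proof, whose maximum degree is $\Delta=O(k^{t-2})$.
Set $\theta:=2|B|\Delta^2/|Z|=\tO(1)$, and delete the vertices of $U$ with more than $\theta$ neighbors in $B$.
There are at most $|B|\Delta/\theta$ of them, so at most half of $Z$ is lost.
Properties (H1) and (H2) are preserved.
From now on, $H$, $U$, and $Z$ refer to this smaller host.
Thus
\begin{equation}\label{eq:host}
|B|=\tO(k),\qquad\Delta(H)\le\Delta=O(k^{t-2}),\qquad|Z|=\tOm(k^{2t-3}),
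\end{equation}
and every vertex of $U$ has at most $\theta$ neighbors in $B$.

Set $r:=\lceil k^{1-\varepsilon/4}\rceil$.
For $Q\subseteq Z$, let $S_Q$ be the set of endpoints of $Q$, and let $D_Q:=N_{Y_\varnothing}(S_Q)\cap B$.
A \emph{query} is an induced matching $Q\subseteq Z$ of $H$, with $r$ edges, such that $D_Q$ selects $S_Q$.
The next lemma says that queries are well spread over the memory.

\begin{lemma}\label{lem:spread}
For large $k$, there is a probability distribution on queries such that $\Pr[Q\subseteq W]\le2\cdot8^{-r}$ for every $W\subseteq Z$ with $|W|\le|Z|/16$.
\end{lemma}

\begin{proof}
Draw $r$ edges one at a time.
Each is uniform among the edges of $Z$ that have no endpoint equal or adjacent in $H$ to an endpoint of an earlier edge.
By~\eqref{eq:host}, at most $2r(\Delta+1)\Delta\le|Z|/2$ edges are ever excluded.
So, whatever the earlier choices, a given edge is drawn at a given step with probability at most $2/|Z|$.
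The result $Q$ is an induced matching, and $\Pr[Q\subseteq W]\le(2|W|/|Z|)^r\le8^{-r}$.

Say that an edge of $Z$ is \emph{close} to $u\in U$ if one of its endpoints shares a neighbor in $B$ with $u$ in the graph $H$.
At most $\theta\Delta^2$ edges are close to $u$.
The probability that at least $d$ edges of $Q$ are close to $u$ is thus at most
\[
\binom rd\left(\frac{2\theta\Delta^2}{|Z|}\right)^{d}\le\bigl(\tO(r/k)\bigr)^d\le4^{-d}.
\]
Recall that $|U|\le2^d$.
So with probability at least $1/2$, every $u\in U$ has fewer than $d$ close edges in $Q$.
We condition on this event, which at most doubles probabilities.

It remains to check that $D_Q$ then selects $S_Q$.
Property (S1) holds since all the edges of $H[S_Q]$ are in $Z$.
Let $u\in U\setminus S_Q$, and let $i\in I(u)$ be an index that is not clean.
Some neighbor of $u$ in $B_i$ is adjacent in $Y_\varnothing$ to a vertex $v\in S_Q$.
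Then $i\in I(v)$, and $v$ is an endpoint of an edge of $Q$ close to $u$.
There are fewer than $2d$ such vertices $v$.
By~\eqref{eq:design}, they account for fewer than $2d^2$ indices of $I(u)$, and (S2) follows.
\end{proof}

We can now make many strings collide at once.
The counting is in the spirit of the lower bounds for lopsided set disjointness~\cite{MNSW}.

\begin{lemma}\label{lem:collide}
Let $k$ be large, and let $L\le|Z|/16-r-2$.
Suppose that every $A\subseteq Z$ is given a set $\cK(A)\subseteq\{0,1\}^L$ of at most $2^r$ strings.
Then there are a query $Q$ and a set $A\subseteq Z\setminus Q$ such that every $w\in\cK(A)$ also belongs to $\cK(A_w)$ for some $A_w\subseteq Z$ that intersects $Q$.
\end{lemma}

\begin{proof}
For $w\in\{0,1\}^L$, set
\[
W(w):=Z\setminus\bigcup\{A'\subseteq Z:w\in\cK(A')\}.
\]
We need disjoint $A$ and $Q$ such that $Q\not\subseteq W(w)$ for all $w\in\cK(A)$.
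Let $A$ be a uniformly random subset of $Z$, and independently draw $Q$ as in Lemma~\ref{lem:spread}.
They are disjoint with probability $2^{-r}$.

Call $w$ \emph{heavy} if $|W(w)|>|Z|/16$, and \emph{light} otherwise.
If $w\in\cK(A)$, then $A$ avoids $W(w)$.
Hence $\cK(A)$ contains a heavy string with probability at most $2^L\cdot2^{-|Z|/16}\le2^{-r-2}$.
For any fixed $A$, the probability that $Q\subseteq W(w)$ for some light $w\in\cK(A)$ is at most $2^r\cdot2\cdot8^{-r}\le2^{-r-2}$.
These two probabilities add up to less than $2^{-r}$, so a suitable pair exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that there is a kernel with $O(k^{t-1-\varepsilon})$ vertices.
Set $\delta:=\varepsilon/(2t)$.
Given a large $s$, set $k:=\lceil s^{1/(1+\delta)}\rceil$, and take the host $H$ above as advice.
We give an eliminator for probes of size $\tO(s)$ and width $|B|=\tO(k)$, which is at most $s$.

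Given a probe $(C,f)$, let $\Phi(x,z)$ check that $C(x)=1$ and $z=f(x)$.
Build the graphs $G_A$ with $g=t$, so that they are $K_t$-free, and set
\[
\tau:=\beta+|B|+2r=\tO(k^{1+\delta}).
\]
Let $(G'_A,\tau_A)$ be the output of the kernel on $(G_A,\tau)$.
Since $(1+\delta)(t-1-\varepsilon)<t-1-\varepsilon/2$, the graph $G'_A$ has at most $n:=\lfloor k^{t-1-\varepsilon/2}\rfloor$ vertices.

Apply Lemma~\ref{lem:containers} to $G'_A$ with $\varphi:=\lceil k^{1-\varepsilon/2}\rceil$.
This gives at most $(n+1)^\varphi\le2^r$ graphs, each with at most $n^2/\varphi\le k^{2t-3-\varepsilon/2}$ edges.
Encode each of them, along with $\tau_A$, by a string of a fixed length
\[
L=O\bigl((n+n^2/\varphi)\log n\bigr)=\tO(k^{2t-3-\varepsilon/2}).
\]
Let $\cK(A)$ be the set of these strings.
By construction,
\begin{equation}\label{eq:or}
(G_A,\tau)\text{ is positive}\iff\text{some }w\in\cK(A)\text{ encodes a positive instance.}
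\end{equation}

The eliminator guesses $Q$, $A$, and $(A_w)_{w\in\cK(A)}$, checks that they are as in Lemma~\ref{lem:collide}, and outputs the indicator vector of $D_Q$.
This takes time $2^{O(r)}s^{O(1)}$.
By~\eqref{eq:host}, we have $L\le|Z|/16-r-2$ for large $k$, so Lemma~\ref{lem:collide} gives (E1).

For (E2), suppose that $x^*$ is the only satisfying assignment of $C$, and that $f(x^*)$ is the indicator vector of $D_Q$.
The edge set of $H[S_Q]$ is $Q$, and $|S_Q|=2r$.
So by Corollary~\ref{cor:read}, an instance $(G_{A'},\tau)$ is positive exactly when $A'\cap Q=\varnothing$.
In particular $(G_A,\tau)$ is positive.
By~\eqref{eq:or}, some $w\in\cK(A)$ encodes a positive instance.
As $w\in\cK(A_w)$, the instance $(G_{A_w},\tau)$ is positive as well.
This contradicts the fact that $A_w$ intersects $Q$.

By Lemma~\ref{lem:refute}, the unsatisfiable circuits of size $s$ are recognized by nondeterministic circuits of size $2^{\tO(k)}=2^{O(s^{1-\delta/2})}$.
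A CNF formula of length $s$ is a circuit of size $O(s)$, so NSH fails.
\end{proof}

\section{Generalization to $\cF$-subgraph-free and $c$-closed graphs}\label{sec:general}

For both remaining theorems, we only have to supply hosts to Lemma~\ref{lem:bits}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $g$ be the largest number of vertices of a member of $\cF$.
We write $m$ for $m_\cF$, which is a nondecreasing function of a real variable.
Since $\cF$-subgraph-free graphs are $K_g$-free, we have $m(k)\le k^{2g}$ for large $k$.
Also $m(k)/k\to\infty$, as witnessed by disjoint copies of graphs of girth more than $g$ and arbitrarily large average degree.
Suppose that there is a compression of size $\lambda(k)=c\cdot m(k)^{1-\varepsilon}$, for a constant $c$.

We first find a value of $k$ at which $m$ does not jump.
Set $\eta:=\varepsilon/2$, and fix an integer $j^*$ with $(1+\varepsilon)^{j^*}>2g(1+\eta)^{j^*}$.
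For a large $s$, set $k_j:=s^{(1+\eta)^j}$.
If we had $m(k_{j+1})>m(k_j)^{1+\varepsilon}$ for all $0\le j<j^*$, then we would get
\[
m(k_{j^*})>s^{(1+\varepsilon)^{j^*}}>k_{j^*}^{2g},
\]
which is impossible.
So there is $k\in[s,s^{O(1)}]$ with $m(k^{1+\eta})\le m(k)^{1+\varepsilon}$.
For this $k$,
\begin{equation}\label{eq:nojump}
\lambda(k^{1+\eta})\le c\cdot m(k)^{1-\varepsilon^2}<m(k)/12.
\end{equation}

Take an $\cF$-subgraph-free graph with independence number at most $k$ and $m(k)$ edges, say on $N$ vertices.
We have $m(k)\ge2gN$.
This follows from~\eqref{eq:turan} if $N\ge(4g+1)k$, and from $m(k)/k\to\infty$ otherwise.
Repeatedly delete vertices of degree less than $g$.
We are left with an induced subgraph $X$ that has minimum degree at least $g$, at least $m(k)/2$ edges, and $k^{O(1)}$ vertices.

The \emph{$2$-core} of a graph is what remains after repeatedly deleting vertices of degree at most one.
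The graph $X$ does not contain the $2$-core of any $F\in\cF$ as a subgraph.
Otherwise, we could embed the other vertices of $F$ in the reverse order of their deletion.
Each has at most one neighbor among the vertices placed before it, and the minimum degree of $X$ leaves room for it.

Apply Lemma~\ref{lem:host} to $X$, with $d=O(\log k)$.
A copy of $F\in\cF$ in $G_A$ would contain a copy of the $2$-core of $F$.
This $2$-core is nonempty, and would lie in $X$ by Observation~\ref{obs:free} and the remark after it.
Hence the host is admissible.
It has $|B|=\tO(k)$ and $|Z|\ge m(k)/12$, so we conclude by~\eqref{eq:nojump} and Lemma~\ref{lem:bits}.
\end{proof}

Deleting edges may destroy $c$-closure, so Lemma~\ref{lem:host} is not suitable for the last theorem.
We use a random host in an affine plane instead.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Given a large $s$, let $k\in[s,2s]$ be a prime.
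Set $g:=4$ and $d:=\lceil\log_2(2k^2)\rceil$.
The vertices of $H$ are the $k^2$ points and the $k^2$ nonvertical lines of $\mathbb F_k^2$.
Set $\pi:=48\ln k/k$, so that $\ell\pi=o(1)$.
Independently, every vertex is put in one of the $\ell$ layers, each with probability $\pi$, or else in no layer.
The points in no layer form $U_1$, and the lines in no layer form $U_2$.
The edges of $H$ are
\begin{itemize}
\item the point--line incidences that do not have both ends in $B$,
\item the pairs of points of $U_1$ with the same first coordinate, and
\item the pairs of lines of $U_2$ with the same slope.
\end{itemize}
Clearly (H1) holds.

An independent set within one side has at most $k$ elements.
Any $j\le k$ points are incident with at least $jk-\binom j2\ge jk/2$ nonvertical lines.
Likewise, any $j\le k$ lines are incident with at least $jk/2$ points.
The number of these incident objects that fall in a given layer is binomial, with mean at least $24j\ln k$.
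By the Chernoff bound, it is less than $j$ with probability at most $k^{-3j}$.
Thus (H2) fails with probability at most $2\ell\sum_{j\ge1}k^{2j}k^{-3j}=o(1)$.
By Markov's inequality, $|B|\le4\ell\pi k^2=\tO(k)$ with probability at least $1/2$.
Fix an outcome with both properties.
There are $k^3$ incidences, and each vertex is in $k$ of them, so $|Z|\ge k^3-k|B|\ge k^3/2$.

We check that every $Y_A$ is $3$-closed.
Recall that $Y_A$ keeps all the edges inside the sides, so its points induce a disjoint union of cliques.
Hence the only possible common neighbor of two nonadjacent points is the line through them.
The same goes for two nonadjacent lines and their intersection.
A point $x$ and a line $y$ have at most two common neighbors: the point of $y$ with the same first coordinate as $x$, and the line through $x$ with the same slope as $y$.

Two vertices with three common neighbors in $G_A$ lie on a $4$-cycle with any two of these neighbors.
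By Observation~\ref{obs:free}, all five vertices are then in the induced subgraph $Y_A$.
So $G_A$ is $3$-closed, hence $c$-closed, and the host is admissible.
Lemma~\ref{lem:bits}, with $(1+\eta)(3-\varepsilon)<3$, rules out a compression of size $O(k^{3-\varepsilon})$.

For the number of vertices, we use the same fact as Koana, Komusiewicz, and Sommer (see~\cite{KKS21}): an $n$-vertex $c$-closed graph can be encoded, in polynomial time, with $O(cn^{3/2}\log n)$ bits.
A kernel that outputs $c$-closed graphs with $O(k^{2-\varepsilon})$ vertices would thus give a compression of size $O(k^{3-\varepsilon})$.
\end{proof}

\end{document}
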